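\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath,cite,enumerate}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\GG{{\mathcal G}}
\newcommand\MM{{\mathcal M}}
\newcommand\PP{{\mathcal P}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\err}{\operatorname{err}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Forcing quasirandomness with permutations\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of permutations is quasirandom-forcing if every large permutation that contains each of its elements with roughly the density expected in a random permutation is quasirandom. It is known that some sets of six permutations have this property, while no set of three permutations and no set of four $4$-point permutations does. We show that no algorithm can decide whether a finite set of permutations is quasirandom-forcing. More precisely, the problem is $\Pi_2$-complete, even for sets of bounded cardinality whose elements all have the same size, and it remains undecidable when all but one of the permutations are fixed. Consequently, some quasirandom-forcing sets have no flag algebra certificate, some sets fail to be quasirandom-forcing although no step permuton shows it, and no computable function bounds the rate at which quasirandomness is forced.
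\end{abstract}

\section{Introduction}
\label{sec:intro}

A large graph that agrees with a random graph on the densities of edges and of four-cycles agrees with it on the density of every small subgraph. This is a central result of the theory of quasirandom graphs, founded by R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89}. It raises a question that can be asked about any kind of combinatorial object: which finite collections of densities force random-like behavior?

This paper concerns the case of permutations. A sequence $(\pi_n)_{n\in\NN}$ of permutations with sizes tending to infinity is \emph{quasirandom} if the pattern density of every permutation $\sigma$ in $\pi_n$ tends to $1/|\sigma|!$. A set $S$ of permutations is \emph{quasirandom-forcing} if it is enough to require this for $\sigma\in S$. Answering a question of Graham (see~\cite{Coo04}), Kr\'al' and Pikhurko~\cite{KraP13} proved that the set of all $4$-point permutations is quasirandom-forcing. In statistics, results of this kind describe consistent rank tests of independence and go back to Hoeffding~\cite{Hoe48} and Yanagimoto~\cite{Yan70}. Quasirandom-forcing sets with eight elements were found by Bergsma and Dassios~\cite{BerD14} and by Chan et al.~\cite{ChaKNPSV20}, and one with six elements by Crudele, Dukes and Noel~\cite{CruDN24}.

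In the opposite direction, Kure\v cka~\cite{Kur22} used gradients of pattern densities at the uniform permuton to rule out all sets with at most three elements. Kr\'al', Lee and Noel~\cite{KraLN24} added an analysis of Hessian matrices and two explicit families of step permutons, and ruled out all sets of four $4$-point permutations. Short linear dependencies between the gradients were studied further by Cooper and Dukes~\cite{CooD26}; see also the survey~\cite{BorFW26}.

Thus, a set is typically shown to be quasirandom-forcing by a sum of squares, and shown not to be by a step permuton. One may hope that refinements of these two methods lead to a description of all quasirandom-forcing sets. Our main theorem says that no effective description exists, and it determines the exact complexity of the problem. Recall that a $\Pi_2$-complete problem is equivalent to deciding whether a given program halts on every input; such a problem is strictly harder than the Halting Problem.

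\begin{theorem}
\label{thm:main}
Deciding whether a finite set of permutations is quasirandom-forcing is $\Pi_2$-complete. Moreover, there is a constant $M$ such that the problem remains $\Pi_2$-complete for sets of at most $M$ permutations, all of the same size.
\end{theorem}

Whenever a set produced by our reduction is not quasirandom-forcing, this is shown by permutons arbitrarily close to the uniform one. So the local problem, to which the gradient and Hessian criteria of~\cite{Kur22,KraLN24} apply, is already undecidable. We also show that a single permutation can carry the whole input.

\begin{theorem}
\label{thm:single}
There is a finite set $S_0$ of permutations such that it is undecidable whether $S_0\cup\{\sigma\}$ is quasirandom-forcing for a given permutation $\sigma$.
\end{theorem}

Theorem~\ref{thm:main} has consequences that undecidability alone would not give. For a permuton $\mu$, let $\err_S(\mu)$ be the maximum of $|d(\sigma,\mu)-1/|\sigma|!|$ over $\sigma\in S$, and write $\err_4(\mu)$ when $S$ consists of all $4$-point permutations (see Section~\ref{sec:notation} for the definitions).

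\begin{corollary}
\label{cor:main}
The following statements hold.
\begin{enumerate}[(a)]
\item For every sound proof system whose proofs can be checked by an algorithm, such as the flag algebra calculus, there is a finite quasirandom-forcing set that the system cannot prove to be quasirandom-forcing.
\item There is a finite set $S$ that is not quasirandom-forcing, although the uniform permuton is the only step permuton $\mu$ with $\err_S(\mu)=0$.
\item For every computable $f:\NN\to\NN$, there is a finite quasirandom-forcing set $S$ such that, for infinitely many $j\in\NN$, some permuton $\mu$ satisfies $\err_S(\mu)<1/f(j)$ and $\err_4(\mu)>1/j$.
\end{enumerate}
\end{corollary}

The closest earlier result is the theorem of Hatami and Norine~\cite{HatN11} that linear inequalities between graph homomorphism densities are undecidable; see~\cite{BleRW24,CheLMW24} for weighted graphs and tournaments. These proofs store a Diophantine equation in the coefficients of an inequality. Our problem has no coefficients. Each permutation contributes one equation with a prescribed right side, and all the equations have a common solution. One also cannot just pass from an inequality to the set of permutations appearing in it, since this set imposes many more constraints, which may force quasirandomness for unrelated reasons.

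We overcome this in Section~\ref{sec:blocks}. There we construct sets that force a permuton to contain uniform blocks and whose remaining effect is described by an exact formula involving the parts of the permuton below and above each block. This allows us to impose on those parts conditions that the uniform permuton does not satisfy, such as avoiding a pattern. In Sections~\ref{sec:grid}--\ref{sec:frame}, we simulate a counter machine using only forbidden patterns and equalities between two densities. The two constructions are combined in Section~\ref{sec:proofs}.

Several ingredients have precedents. Averaging a non-negative expression over the copies of a root pattern is the basic step of Razborov's flag algebra method~\cite{Raz07}. Forcing an infinite structure by finitely many densities is the theme of the work on finite forcibility~\cite{GleGKK15,CooKM18}. Forbidden patterns were used to encode computations by Garrabrant and Pak~\cite{GarP15} and tilings by Braunfeld~\cite{Bra20}.

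\section{Notation}
\label{sec:notation}

In this section, we collect the definitions and the known results that we need. We write $[n]=\{1,\ldots,n\}$ and $\NN_0=\NN\cup\{0\}$. The size of a permutation $\sigma$ is $|\sigma|$, the empty permutation is $\emptyset$, and $\delta_n$ is the decreasing permutation of size $n$. The \emph{direct sum} $\sigma\oplus\tau$ is obtained by placing $\tau$ to the right of and above $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ by placing it to the right of and below $\sigma$. A non-empty permutation is \emph{indecomposable} if it is not a direct sum of two non-empty permutations. This is the case whenever it starts with its largest entry or ends with its smallest entry.

Every \emph{measure} in the plane is assumed to be a finite Borel measure whose two marginals have no atoms; its total mass is denoted by $|\mu|$. A \emph{copy} of a $k$-point permutation $\sigma$ is a $k$-tuple of points $(x_i,y_i)$ such that $x_1<\cdots<x_k$, and $y_i<y_j$ exactly when $\sigma(i)<\sigma(j)$. Let $t(\sigma,\mu)$ be the $\mu^k$-measure of the set of copies of $\sigma$, and let $t(\emptyset,\mu)=1$. Integrals over copies and the phrase ``almost every copy'' refer to $\mu^k$. We say that $\mu$ \emph{avoids} $\sigma$ if $t(\sigma,\mu)=0$; it then avoids all permutations containing $\sigma$. A product measure of mass $u$ satisfies $t(\sigma,\mu)=u^k/k!^2$.

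The values $t(\sigma,\mu)$ are invariant under increasing changes of the two coordinates. So we can form direct and skew sums of measures, and
\begin{equation}
\label{eq:sum}
t(\sigma,\mu\oplus\mu')=\sum_{\sigma=\sigma_1\oplus\sigma_2}t(\sigma_1,\mu)\,t(\sigma_2,\mu'),
\end{equation}
where empty summands are allowed. The same holds for $\ominus$. The uniform measures of mass $x$ on an increasing and on a decreasing segment are denoted by $\inc(x)$ and $\dec(x)$.

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals, and the \emph{density} of $\sigma$ in a permuton $\mu$ is $d(\sigma,\mu)=|\sigma|!\,t(\sigma,\mu)$. The uniform permuton is denoted by $\lambda$. A \emph{step permuton} with $n$ steps is one that is a multiple of $\lambda$ on each square of the $n\times n$ grid. Applying the two marginal distribution functions turns any probability measure into a permuton with the same values of $t$, and this permuton is $\lambda$ if and only if the measure is a product. We identify the measure with this permuton when convenient.

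Permutons are the limits of sequences of permutations; they form a compact space in the weak topology, on which all densities are continuous~\cite{HopKMRS13}. A \emph{witness} for a set $S$ is a permuton $\mu\ne\lambda$ such that $d(\sigma,\mu)=1/|\sigma|!$ for all $\sigma\in S$. A set is quasirandom-forcing if and only if it has no witness; see~\cite{KraP13,Kur22}. We use the following inequality, which goes back to Bergsma and Dassios~\cite{BerD14}.

\begin{theorem}[{Chan et al.~\cite[Theorem 6]{ChaKNPSV20}}]
\label{thm:BD}
In every permuton $\mu$, the densities of $1234$, $1243$, $2134$, $2143$, $3412$, $3421$, $4312$ and $4321$ sum to at least $1/3$, with equality if and only if $\mu=\lambda$.
\end{theorem}

Set $\varphi(\sigma)=2$ for these eight permutations and $\varphi(\sigma)=-1$ for the other sixteen $4$-point permutations, and let $\Phi(\mu)=\sum_\sigma\varphi(\sigma)t(\sigma,\mu)$. By Theorem~\ref{thm:BD}, every measure $\mu$ satisfies $\Phi(\mu)\ge0$, with equality if and only if $\mu$ is a (possibly zero) product measure.

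Finally, a set $Q\subseteq\NN_0$ is $\Pi_2$ if there is a decidable predicate $\Lambda$ such that
\begin{equation}
\label{eq:pi2}
e\in Q\quad\Longleftrightarrow\quad\forall n\in\NN_0\;\exists j\in\NN_0:\Lambda(e,n,j),
\end{equation}
and it is $\Sigma_2$ if its complement is $\Pi_2$. A $\Pi_2$ set is \emph{$\Pi_2$-complete} if every $\Pi_2$ set is its preimage under a computable map. Such sets exist and are not $\Sigma_2$. In particular, neither they nor their complements are recursively enumerable~\cite{Soa87}.

\section{Uniform blocks}
\label{sec:blocks}

In this section, we define the sets used in both reductions and describe the equations that they impose.

For $m\ge9$, let $\kappa_m=132\ominus\delta_{m-8}$, which has size $m-5$. For a $5$-point permutation $\sigma$ and $i\in[5]$, let $\sigma[i,\kappa_m]$ be obtained from $\sigma$ by replacing its $i$-th point with a tiny copy of $\kappa_m$. Let $\MM_m$ be the set of all permutations
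\[\sigma[i,\kappa_m]\ominus1\qquad\mbox{and}\qquad1\ominus\sigma[i,\kappa_m].\]
The set $\MM_m$ has at most $1200$ elements. Each of them has size $m$, is indecomposable and contains $\kappa_m$. One of them is $\rho_m=21\ominus\kappa_m\ominus321$.

A \emph{scheme} is a finite set $\PP$ of pairs $(\alpha,\tau)\ne(\emptyset,\emptyset)$ of permutations that includes a pair with $\alpha=\emptyset$ and a pair with $\tau=\emptyset$. If $k\ge|\alpha|+|\tau|+9$ for all $(\alpha,\tau)\in\PP$, we define a set of $k$-point permutations by
\[S(\PP,k)=\left\{\alpha\oplus\pi\oplus\tau:\ (\alpha,\tau)\in\PP,\ \pi\in\MM_{k-|\alpha|-|\tau|}\right\}.\]
For measures $A$ and $B$, a real $u>0$ and an integer $\ell>|\alpha|+|\tau|$, let
\[E^\ell_{\alpha,\tau}(A,u,B)=\sum_{\alpha=\alpha'\oplus\alpha''}\;\sum_{\tau=\tau''\oplus\tau'}t(\alpha',A)\,t(\tau',B)\,w^\ell_{|\alpha'|+|\tau'|}(u),\]
where $w^\ell_j(u)=\left(\ell!/(\ell-j)!\right)^2u^{\ell-j}$. All our witnesses come from the next proposition.

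\begin{proposition}
\label{prop:witness}
Let $A$ and $B$ be measures avoiding $\kappa_m$, and let $0<u<1-|A|-|B|$. The permuton
\[\mu=(A\oplus u\lambda\oplus B)\ominus\inc(1-|A|-u-|B|)\]
is not uniform. If $\pi\in\MM_m$, $(\alpha,\tau)\ne(\emptyset,\emptyset)$ and $\ell=|\alpha|+m+|\tau|$, then
\[\ell!\,d(\alpha\oplus\pi\oplus\tau,\mu)=E^\ell_{\alpha,\tau}(A,u,B).\]
\end{proposition}

\begin{proof}
A skew sum of two non-zero measures is not a product. The permutation $\alpha\oplus\pi\oplus\tau$ is neither increasing nor a skew sum of non-empty permutations, so almost all its copies lie in $A\oplus u\lambda\oplus B$. Since $\pi$ is indecomposable and contains $\kappa_m$, its points lie in the middle summand. The formula now follows from \eqref{eq:sum}.
\end{proof}

We next prove a converse. For the rest of this section, fix $\PP$, $k$ and a permuton $\mu$ such that $d(\sigma,\mu)=1/k!$ for all $\sigma\in S(\PP,k)$.

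A \emph{block} of $\mu$ is a non-empty open square $U=I\times J$ such that $\mu$ is uniformly distributed on $U$ and $\mu(U)$ equals the side length of $U$. Thus the two strips through $U$ carry no mass outside $U$. If $I\times J$ and $I'\times J'$ are blocks with $I\cap I'\neq\emptyset$, then looking at the strip over $I\cap I'$ gives $J=J'$, and then similarly $I=I'$. Hence distinct blocks are disjoint, and there are countably many of them. Let $A_U$ be the restriction of $\mu$ to the points to the left of and below $U$, and $B_U$ its restriction to the points to the right of and above $U$.

Let $(\alpha,\tau)\in\PP$ and $\kappa=\kappa_{k-|\alpha|-|\tau|}$. A \emph{root} is a copy of $\alpha\oplus(\kappa\ominus1)\oplus\tau$ (the first kind) or of $\alpha\oplus(1\ominus\kappa)\oplus\tau$ (the second kind). The points of $\kappa$ form its \emph{core}, and the additional single point is its \emph{anchor}. The \emph{window} of the root consists of the points that lie
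\begin{itemize}
\item to the right of and above all points of $\alpha$, and to the left of and below all points of $\tau$,
\item to the left of and above the anchor (first kind), or to the right of and below it (second kind), and
\item outside both the vertical and the horizontal strip spanned by the core.
\end{itemize}
The window has the form $(I_1\cup I_2)\times(J_1\cup J_2)$, where the intervals $I_1$ and $I_2$ lie to the left and to the right of the core, and $J_1$ and $J_2$ below and above it.

\begin{lemma}
\label{lm:window}
For almost every root, the restriction of $\mu$ to its window is a product measure.
\end{lemma}

\begin{proof}
Consider roots of the first kind; the second kind is treated in the same way. Adding four points of the window $W$ to a root gives a copy of $\alpha\oplus(\sigma[i,\kappa]\ominus1)\oplus\tau$, where $\sigma$ and $i$ record the positions of the four points and the core. Conversely, for given $\sigma$ and $i$, each such copy splits into a root and four points of its window. These four points form the permutation $\sigma-i$ obtained by deleting the $i$-th point of $\sigma$. Hence
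\[\sum_{\sigma,i}\varphi(\sigma-i)\,t\bigl(\alpha\oplus(\sigma[i,\kappa]\ominus1)\oplus\tau,\mu\bigr)=\int\Phi(\mu|_W),\]
where the integral is over roots. The left side is the same for $\mu$ as for $\lambda$, and for $\lambda$ the integrand vanishes. As $\Phi\ge0$, we get $\Phi(\mu|_W)=0$ for almost every root.
\end{proof}

\begin{lemma}
\label{lm:extend}
If the restriction of $\mu$ to an open rectangle is a non-zero product measure, then the rectangle is contained in a block up to a $\mu$-null set.
\end{lemma}

\begin{proof}
Call such a rectangle \emph{tight} if each of the two factors gives positive mass to every neighborhood of each end of the corresponding side. By discarding a null set, we can shrink any rectangle as in the lemma to a tight one, which contains all tight rectangles contained in the original one.

Let $R=(x_1,x_2)\times(y_1,y_2)$ be tight. We claim that $\mu$ is also a product on $(0,x_2)\times(y_1,y_2)$. Take a pair $(\emptyset,\tau)\in\PP$ and a small $\varepsilon>0$. Consider the roots of the first kind in $R$ whose anchor is within $\varepsilon$ of the bottom right corner of $R$ and whose other points are within $\varepsilon$ of the top right corner. Since $R$ is tight and the two factors have no atoms, these roots have positive measure. Their windows contain $(0,x_2-\varepsilon)\times(y_1+\varepsilon,y_2-\varepsilon)$, so $\mu$ is a product on this rectangle by Lemma~\ref{lm:window}. Letting $\varepsilon\to0$ proves the claim.

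Thus $R$ can be extended to the left side of the unit square. Roots of the second kind with the anchor near the top left corner extend $R$ to the bottom side in the same way. For the remaining two sides, take a pair $(\alpha,\emptyset)\in\PP$ and place $\alpha$ and the core near the bottom left corner of $R$. An anchor near the top left corner (second kind) extends $R$ to the right side, and an anchor near the bottom right corner (first kind) extends it to the top side.

Now apply the four extensions cyclically, shrinking to a tight rectangle after each of them. This gives an increasing sequence of rectangles, and $\mu$ is a product on their union $I\times J$. Each extension is contained in the next rectangle of the sequence up to a null set, so the strips $I\times[0,1]$ and $[0,1]\times J$ carry no mass outside $I\times J$. Since $\mu$ has uniform marginals, $I\times J$ is a block.
\end{proof}

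We can now prove the main result of this section.

\begin{theorem}
\label{thm:blocks}
Let $(\alpha_0,\tau_0)\in\PP$ and $m=k-|\alpha_0|-|\tau_0|$. If $\alpha$ contains $\alpha_0$, $\tau$ contains $\tau_0$, and $\ell=|\alpha|+m+|\tau|$, then
\[\ell!\,d(\alpha\oplus\rho_m\oplus\tau,\mu)=\sum_UE^\ell_{\alpha,\tau}(A_U,\mu(U),B_U),\]
where the sum is over the blocks of $\mu$.
\end{theorem}

\begin{proof}
Consider a window $(I_1\cup I_2)\times(J_1\cup J_2)$ on which $\mu$ is a product and in which both $I_1\times J_2$ and $I_2\times J_1$ have positive mass. Then all four of its rectangles have positive mass. By Lemma~\ref{lm:extend}, almost all of $I_1\times J_2$ lies in a block. Two rectangles of the window that share a side interval have proportional marginals on it, and the strips through a block carry no mass outside the block. Hence almost all of the window lies in this block.

Now take a copy of $\alpha_0\oplus\rho_m\oplus\tau_0$, and let $P_1,\ldots,P_5$ be the points of $\rho_m$ outside $\kappa_m$, listed from the left. Deleting $P_1,\ldots,P_4$ leaves a root with anchor $P_5$. The deleted points lie in its rectangles $I_1\times J_2$ and $I_2\times J_1$, with at least one point in each. By Lemma~\ref{lm:window}, the previous paragraph and Fubini's theorem, $P_1,\ldots,P_4$ lie in a common block for almost every copy. Using $P_1$ as the anchor gives the same for $P_2,\ldots,P_5$. The two blocks coincide, and this block contains the core because it contains $P_1$ and $P_5$.

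It follows that in almost every copy of $\alpha\oplus\rho_m\oplus\tau$, too, the points of $\rho_m$ lie in a single block $U$. Up to a null set, each point of $\alpha$ then lies in $U$ or to the left of and below $U$, and each point of $\tau$ lies in $U$ or to the right of and above $U$. So the copies associated with $U$ are those in $A_U\oplus\mu|_U\oplus B_U$ with $\rho_m$ in the middle summand. Their measure is $E^\ell_{\alpha,\tau}(A_U,\mu(U),B_U)/\ell!^2$.
\end{proof}

\section{Gridded measures}
\label{sec:grid}

In this section, we represent a finite family of non-decreasing functions by a measure, in such a way that inequalities between the functions can be detected by patterns.

Fix an integer $r\ge3$. Let $\CC=\{0,\ldots,r\}$, let $\CC^*=\CC\cup\{\circ,+\}$, where $\circ$ and $+$ are two new symbols, and let $q=2|\CC^*|$. We use a grid with \emph{cells} $X_c$ and $Y_c$, $c\in\CC^*$, and $T_0,\ldots,T_q$. The cells $X_c$ lie in the first column and the cells $Y_c$ in the second. For each $c$, there is one row containing $X_c$ and $Y_c$. Each cell $T_i$ has a row and a column of its own; these cells will only be used to adjust sizes and densities. The order of the rows and of the remaining columns is fixed arbitrarily.

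A \emph{gridded measure} consists of disjoint bounded open intervals representing the columns and of such intervals representing the rows, both in the prescribed order, together with a measure $\nu$ concentrated on the cells. We denote the restriction of $\nu$ to a cell by the name of the cell. A \emph{gridded pattern} $\pi$ is the permutation formed by finitely many points in the cells, with each point labeled by its cell. We define $t(\pi,\nu)$ as before, counting only copies that respect the labels.

A gridded measure is \emph{regular} if
\begin{enumerate}[(i)]
\item all $X_c$ and $Y_c$ are non-zero and avoid $21$,
\item for each $c\in\CC^*$, the $y$-marginals of $X_c$ and $Y_c$ are proportional, and so are the $x$-marginals of $X_c$ and $X_\circ$, and
\item the $x$-marginal of $Y_+$ is proportional to the restriction of the $x$-marginal of $Y_\circ$ to a half-line $(z,\infty)$ that carries a fraction $\theta\in(0,1)$ of the mass of $Y_\circ$.
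\end{enumerate}

We first express regularity by patterns. For finite atomless measures $\xi$ and $\eta$ on $\RR$, let
\[\Psi(\xi,\eta)=\int\bigl(\xi(-\infty,z)\,\eta(z,\infty)-\xi(z,\infty)\,\eta(-\infty,z)\bigr)^2\dd\xi(z).\]
This is a Cram\'er--von Mises functional; expressing such functionals by ranks goes back to Lehmann~\cite{Leh51}. If $\xi$ and $\eta$ are non-zero and $\Psi(\xi,\eta)=0$, then their normalized distribution functions agree on the support of $\xi$ by continuity, and hence everywhere by monotonicity. So $\xi$ and $\eta$ are proportional.

For a word $\omega$ in the letters $\xi$ and $\eta$, let $t(\omega)$ be the measure of the set of increasing tuples under the product of the letters of $\omega$. Expanding the square gives $\Psi(\xi,\eta)=\sum_\omega\psi_\omega t(\omega)$, where the sum is over the ten words with three letters $\xi$ and two letters $\eta$, and the $\psi_\omega$ are absolute constants. Taking $\xi=\eta$ shows that $\sum_\omega\psi_\omega=0$. Prefixing each word with $\xi$, we also get
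\begin{equation}
\label{eq:tail}
\sum_\omega\psi_\omega t(\xi\omega)=\int\Psi\left(\xi|_{(z,\infty)},\eta|_{(z,\infty)}\right)\dd\xi(z).
\end{equation}

Condition (ii) involves $q-1$ pairs $(\xi,\eta)$ of marginals of two distinct cells in a common row or column. A word determines a gridded pattern in these two cells: the points follow the word along the common coordinate and are increasing within each cell. For $i\in[q-1]$, let $G_i$ consist of the ten patterns given by the words $\omega$ for the $i$-th pair. Let $G_q$ consist of the ten patterns given by the words $\xi\omega$, where $\xi$ and $\eta$ are the $x$-marginals of $Y_+$ and $Y_\circ$, respectively. Define $\Psi_i(\nu)=\sum_{\pi\in G_i}\psi_\pi t(\pi,\nu)$, where $\psi_\pi$ is the coefficient of the corresponding word.

Let $\gamma^*$ be the gridded pattern with points $P_1\in Y_+$, $P_2\in X_+$, $P_3\in X_\circ$ and $P_4,P_5\in Y_\circ$ such that $P_1$ is below $P_2$, $P_2$ is to the left of $P_3$, the points $P_3,P_4,P_5$ are listed from the bottom, and the points $P_4,P_1,P_5$ are listed from the left.

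\begin{lemma}
\label{lm:regular}
Let $\nu$ be a gridded measure whose cells avoid $21$. Then $\Psi_i(\nu)\ge0$ for all $i\in[q]$. If all $\Psi_i(\nu)$ are zero, all $X_c$ and $Y_c$ are non-zero, and $t(\gamma^*,\nu)>0$, then $\nu$ is regular.
\end{lemma}

\begin{proof}
As the cells avoid $21$, the value $\Psi_i(\nu)$ equals $\Psi(\xi,\eta)$ for $i<q$ and equals \eqref{eq:tail} for $i=q$. This gives the first statement and condition (ii).

Let $\xi$ and $\eta$ be the $x$-marginals of $Y_+$ and $Y_\circ$, and let $z_0$ be the minimum of the support of $\xi$. The points $P_1$ and $P_5$ show that the fraction $\theta$ of $\eta$ in $(z_0,\infty)$ is positive. Since \eqref{eq:tail} vanishes, there are $z>z_0$ arbitrarily close to $z_0$ such that $\xi$ and $\eta$ are proportional on $(z,\infty)$. So they are proportional on $(z_0,\infty)$.

It remains to exclude $\theta=1$. For almost every point of a cell, the fraction of the cell to its right equals the fraction above it. By (ii), these fractions decrease along $P_1,P_2,P_3,P_4$ in almost every copy of $\gamma^*$. If $\theta=1$, then $\xi$ and $\eta$ are proportional, and so $P_1$ lies to the left of $P_4$. This contradicts the definition of $\gamma^*$.
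\end{proof}

Let $\nu$ be regular. The \emph{parameter} of a point of $X_c$ or $Y_c$ is the number $s$ such that a fraction $\theta^s$ of its cell lies to its right. In each of these cells, the parameter has a positive density on $(0,\infty)$. By (i) and (ii), almost every two points in the same row are ordered vertically as their parameters, and almost every two points in the first column are ordered horizontally as their parameters.

The \emph{value} of a point in the second column is the number $v\in[0,\infty]$ such that a fraction $\theta^v$ of $Y_\circ$ lies to its right. The value is a non-decreasing function of the $x$-coordinate. Hence there are non-decreasing functions $f_c:(0,\infty)\to[0,\infty]$ such that almost every point of $Y_c$ has value $f_c(s)$, where $s$ is its parameter. By the definition and (iii), we can take
\[f_\circ(s)=s\qquad\mbox{and}\qquad f_+(s)=s+1.\]

A \emph{system} is a finite set $\Sigma$ of inequalities in one variable $s\in(0,\infty)$, each of the form
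\begin{equation}
\label{eq:compare}
f_c(s+i)+j<f_{c'}(s+i')+j',
\end{equation}
or $0<f_c(s)$, or $f_c(s)<\infty$. Here $c,c'\in\CC$, $i,i'\in\{0,1\}$ and $j,j'\in\NN_0$. The \emph{expansion} of $\Sigma$ is obtained by introducing new variables in $(0,\infty)$, separately for each inequality. We replace $0<f_c(s)$ by $y<f_c(s)$, and $f_c(s)<\infty$ by $f_c(s)<z$. With $l=|j-j'|$, we replace \eqref{eq:compare} by
\[s+i<x,\qquad x'<s+i',\qquad f_c(x)<y_0,\qquad y_l<f_{c'}(x'),\]
together with $y_{h-1}+1<y_h$ for all $h\in[l]$ if $j\ge j'$, and with $y_{h-1}<y_h+1$ for all $h\in[l]$ if $j<j'$. Using $f_\circ$ and $f_+$, we write each inequality of the expansion as $f_c(x)<y$ or $y<f_c(x)$, where $c\in\CC^*$ and $x$ and $y$ are distinct variables. For a variable $x$, let $\CC(x)$ consist of $\circ$ and all $c$ such that $f_c(x)$ appears in the expansion.

A \emph{certificate} of $\Sigma$ is a gridded pattern that consists of four points $X^\pm_{x,c}\in X_c$ and $Y^\pm_{x,c}\in Y_c$ for each variable $x$ and each $c\in\CC(x)$, such that
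\begin{itemize}
\item $Y^-_{x,c}$ is below $X^-_{x,c}$, and $X^+_{x,c}$ is below $Y^+_{x,c}$,
\item $X^-_{x,c}$ is to the left of $X^+_{x,c'}$ for all $c,c'\in\CC(x)$,
\item $Y^+_{x,c}$ is to the left of $Y^-_{y,\circ}$ for each inequality $f_c(x)<y$ of the expansion, and
\item $Y^+_{y,\circ}$ is to the left of $Y^-_{x,c}$ for each inequality $y<f_c(x)$ of the expansion.
\end{itemize}
Each system has finitely many certificates.

\begin{lemma}
\label{lm:cert}
Let $\nu$ be regular and let $\Sigma$ be a system.
\begin{enumerate}[(a)]
\item If $t(\pi,\nu)>0$ for a certificate $\pi$ of $\Sigma$, then $\Sigma$ holds for all $s$ in a non-empty open interval.
\item If $\Sigma$ holds at $s$ and all $f_c$ are positive and continuous at $s$ and $s+1$ (as maps to $[0,\infty]$), then $t(\pi,\nu)>0$ for some certificate $\pi$ of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a copy of $\pi$ outside the exceptional null sets mentioned above. By the first two conditions, the parameter of $Y^-_{x,c}$ is smaller than that of $Y^+_{x,c'}$ for all $c,c'\in\CC(x)$. Let $J_x$ be a non-empty open interval lying between these two groups of parameters. Consider an inequality $f_c(x)<y$ and numbers $\tilde x\in J_x$ and $\tilde y\in J_y$. Then $f_c(\tilde x)$ is at most the value of $Y^+_{x,c}$. This is at most the value of $Y^-_{y,\circ}$, which equals its parameter and is smaller than $\tilde y$. Inequalities $y<f_c(x)$ are analogous. So every point of $\prod_xJ_x$ solves the expansion, and monotonicity of the functions $f_c$ implies that $\Sigma$ holds on $J_s$.

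For (b), we first solve the expansion. For an inequality \eqref{eq:compare}, choose $x$ slightly larger than $s+i$ and $x'$ slightly smaller than $s+i'$, both being points of continuity of all the functions. If $j\ge j'$, take $y_0$ slightly larger than $f_c(x)$ and each $y_h$ slightly larger than $y_{h-1}+1$. Otherwise, take $y_l>0$ slightly smaller than $f_{c'}(x')$, or very large if this is infinite, and each $y_{h-1}$ slightly smaller than $y_h+1$. The other two types of inequalities are immediate. By continuity, the solutions include an open box $\prod_xJ_x$.

Split each $J_x$ into four consecutive intervals, and choose $Y^-_{x,c}$, $X^-_{x,c}$, $X^+_{x,c}$ and $Y^+_{x,c}$ with parameters in these intervals, in this order. These choices have positive measure, and almost every one of them forms a certificate.
\end{proof}

\section{Simulating a counter machine}
\label{sec:machine}

We now use the functions $f_c$ to record a computation. Fix a set $Q$ and a predicate $\Lambda$ as in \eqref{eq:pi2}. Counter machines compute all partial recursive functions~\cite{Min67}. So there is a counter machine that halts on the input $(e,n)\in\NN_0^2$ if and only if $n<e+5$ or $\Lambda(e,n-e-5,j)$ holds for some $j$. Thus $e\in Q$ if and only if the machine halts on $(e,n)$ for all $n$.

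We represent each non-initial control state by an additional counter, which equals one in this state and zero otherwise, and we add a counter that is always zero. Index the counters by $\CC=\{0,\ldots,r\}$, where $0$ is the zero counter, $1$ and $2$ hold the input, and $r$ represents the halting state. The machine is then given by numbers $\Delta_c(Z)\in\{-1,0,1\}$ for $c\in\CC$ and $Z\subseteq\CC$, with $\Delta_0(Z)=0$ and with $\Delta_c(Z)\ge0$ for $c\in Z$. Its \emph{run} on $(e,n)$ is the infinite sequence in $\NN_0^{\CC}$ defined by
\[v(0)=(0,e,n,0,\ldots,0),\qquad v_c(j+1)=v_c(j)+\Delta_c\bigl(\{c':v_{c'}(j)=0\}\bigr).\]
The machine halts if and only if $v_r(j)>0$ for some $j$.

We associate a gridded measure $\nu_{e,n}$ with this run. Let $f_\circ(s)=s$, $f_+(s)=s+1$ and
\begin{equation}
\label{eq:model}
f_c(s)=s+\lfloor s\rfloor+v_c(\lfloor s\rfloor)\qquad\mbox{for $c\in\CC$.}
\end{equation}
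These functions are strictly increasing, as a counter drops by at most one in each step. Identify each row and column with $(0,\infty)$ by an increasing homeomorphism. Take the probability measure on $(0,\infty)$ that gives mass $2^{-s}$ to $(s,\infty)$, and let $X_c$ and $Y_c$ be its images under $s\mapsto(s,s)$ and $s\mapsto(f_c(s),s)$. The cells $T_i$ are increasing segments whose masses will be chosen later. The measure $\nu_{e,n}$ is regular with $\theta=1/2$, and its associated functions are the $f_c$ just defined.

For $Z\subseteq\CC$, let $\Sigma_Z$ consist of the inequalities $f_c(s)<f_0(s)+1$ for $c\in Z$ and $f_0(s)<f_c(s)$ for $c\in\CC\setminus Z$. The \emph{forbidden systems} are the single inequality $f_0(s)<f_r(s)$ and, for all $Z\subseteq\CC$ and $c\in\CC$, the two systems
\[\Sigma_Z\cup\{f_c(s+1)<f_c(s)+2+\Delta_c(Z)\}\quad\mbox{and}\quad\Sigma_Z\cup\{f_c(s)+2+\Delta_c(Z)<f_c(s+1)\}.\]
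Let $\FF$ consist of all certificates of forbidden systems and, for each cell of the grid, the pattern $21$ inside this cell. The set $\FF$ is finite and does not depend on the input.

\begin{lemma}
\label{lm:model}
If the machine does not halt on $(e,n)$, then $\nu_{e,n}$ avoids all patterns in $\FF$.
\end{lemma}

\begin{proof}
The cells avoid $21$. By \eqref{eq:model}, we have $f_c(s)-f_0(s)=v_c(\lfloor s\rfloor)$. So $f_r=f_0$, and $\Sigma_Z$ holds at $s$ only if $Z$ is the set of counters that are zero at time $\lfloor s\rfloor$. In that case $f_c(s+1)=f_c(s)+2+\Delta_c(Z)$. Hence no forbidden system holds anywhere, and we apply Lemma~\ref{lm:cert}(a).
\end{proof}

The input $e$ is described by the system $\Sigma^e$ consisting of
\[0<f_c(s)\ \mbox{ for $c\in\CC$},\qquad f_0(s)<f_2(s)<\infty,\qquad|f_c(s)-f_0(s)-v_c(0)|<1\ \mbox{ for $c\in\CC\setminus\{2\}$},\]
where each of the last conditions stands for two inequalities \eqref{eq:compare}. This system does not depend on $n$. We need a certificate that does not depend on $n$ either.

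\begin{lemma}
\label{lm:gamma}
Given $e$, one can compute a gridded pattern $\gamma_e$ in the first two columns that contains $\gamma^*$ and a certificate of $\Sigma^e$, and that satisfies $t(\gamma_e,\nu_{e,n})>0$ for every $n\ge e+5$. One can also compute a positive rational lower bound on $t(\gamma_e,\nu_{e,e+5})$.
\end{lemma}

\begin{proof}
Follow the proof of Lemma~\ref{lm:cert}(b) for $\nu_{e,n}$ with $n=e+5$ and $s=1/2$. We can keep all arguments of the functions $f_c$, $c\in\CC$, in the interval $(0,1)$, where $f_c(x)=x+v_c(0)$. We give the variable $z$ bounding $f_2(s)$ the value $n+2$, and all other variables can be kept below $e+3$. Choose the points of the certificate with rational parameters close to these numbers. Add the points $P_1,\ldots,P_5$ of $\gamma^*$ with increasing rational parameters, the first four in $(0,1)$ and the last in $(2,3)$. We can arrange that all the parameters have distinct non-zero fractional parts. All these choices can be computed, and we let $\gamma_e$ be the resulting pattern.

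The points in $Y_2$ have values in $(n,n+1)$, the four points belonging to $z$ have parameters greater than $n+1$, and all other parameters and values are smaller than $e+5$. So we get the same pattern in $\nu_{e,n}$ for any larger $n$, if we increase the parameters belonging to $z$ by $n-e-5$. Each value differs from the corresponding parameter by an integer. Hence the pattern does not change when the parameters move without crossing an integer and without changing the order of their fractional parts. This gives both the positivity and the lower bound.
\end{proof}

\begin{lemma}
\label{lm:sound}
If a gridded measure $\nu$ avoids all patterns in $\FF$, satisfies $\Psi_i(\nu)=0$ for all $i\in[q]$, and has $t(\gamma_e,\nu)>0$, then $e\notin Q$.
\end{lemma}

\begin{proof}
The pattern $\gamma_e$ has a point in each $X_c$ and $Y_c$, so $\nu$ is regular by Lemma~\ref{lm:regular}. By Lemma~\ref{lm:cert}(a), the system $\Sigma^e$ holds on an open interval. Choose $s$ in this interval such that all $f_c$ are continuous at $s+j$ for all $j\in\NN_0$. They are also positive there, so no forbidden system holds at any $s+j$ by Lemma~\ref{lm:cert}(b).

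Let $n=\lfloor f_2(s)-f_0(s)\rfloor$, and let $v$ be the run on $(e,n)$. We show by induction on $j$ that all $f_c(s+j)$ are finite and
\[|f_c(s+j)-f_0(s+j)-v_c(j)|<1\qquad\mbox{for all $c\in\CC$.}\]
For $j=0$, this follows from $\Sigma^e$ and the choice of $n$. If it holds for $j$, then $\Sigma_Z$ holds at $s+j$ for $Z=\{c:v_c(j)=0\}$. Therefore $f_c(s+j+1)=f_c(s+j)+2+\Delta_c(Z)$ for all $c\in\CC$. Since $\Delta_0(Z)=0$, the statement follows for $j+1$.

If $v_r(j)>0$ for some $j$, then $f_0(s+j)<f_r(s+j)$, which is forbidden. So the machine does not halt on $(e,n)$.
\end{proof}

\section{Removing the grid}
\label{sec:frame}

In this section, we replace gridded patterns by ordinary permutations. The lines of the grid will be marked by a long decreasing sequence.

Let $n_1$, $n_2$ and $n_3$ be the numbers of columns, rows and cells, and let $K=n_1+n_2+n_3+1$. A \emph{frame} is a copy $F=(P_1,\ldots,P_K)$ of $\delta_K$. It determines a grid whose $i$-th column from the left lies between $P_i$ and $P_{i+1}$, and whose $j$-th row from the bottom lies between $P_{K+1-j}$ and $P_{K-j}$. The $n_3+1$ \emph{middle} points $P_{n_1+1},\ldots,P_{K-n_2}$ lie to the right of and above all cells. For a measure $B$, let $B^F$ be the gridded measure obtained by restricting $B$ to the cells.

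For a gridded pattern $\pi$, let $\widehat\pi$ be the permutation formed by a frame together with a copy of $\pi$ in its cells. It starts with its largest entry, and so it is indecomposable. By Fubini's theorem,
\begin{equation}
\label{eq:frame}
t(\widehat\pi,B)=\int t(\pi,B^F)\dd F.
\end{equation}

We use the following permutations.
\begin{itemize}
\item Let $\widehat\FF=\{\widehat\pi:\pi\in\FF\}$.
\item For $g\ge K+7$, extend each pattern in $G_i$, $i\in[q]$, to a pattern $\pi$ of size $g-K$ by adding an increasing sequence in $T_i$; at least one point is added. Let $\GG_g$ be the set of the resulting permutations $\widehat\pi$. It consists of at most $10q$ permutations of size $g$.
\item For $N\in\NN$, extend $\gamma_e$ to a pattern $\pi$ by adding one point in each of $T_1,\ldots,T_q$ and an increasing sequence of $N$ points in $T_0$. Let $\Gamma_{e,N}=\widehat\pi$.
\end{itemize}
The next two propositions summarize the simulation.

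\begin{proposition}
\label{prop:yes}
Let $e\in Q$, $g\ge K+7$ and $N\in\NN$. Let $(B_j)$ be a countable family of measures avoiding all permutations in $\widehat\FF$, and let $\zeta_j>0$. If $\sum_j\zeta_jt(\tau,B_j)$ has the same finite value for all $\tau\in\GG_g$, then every $B_j$ avoids $\Gamma_{e,N}$.
\end{proposition}

\begin{proof}
By \eqref{eq:frame}, the gridded measure $B_j^F$ avoids all patterns in $\FF$ for almost every frame $F$. In particular, its cells avoid $21$. Fix $i\in[q]$, and let $l$ be the number of points added to the patterns of $G_i$. Multiply the corresponding ten sums by the coefficients $\psi_\pi$ and add them. Since the coefficients sum to zero, we obtain
\[\sum_j\zeta_j\int\Psi_i(B_j^F)\,\frac{|T_i|^l}{l!}\dd F=0,\]
where $T_i$ is the cell of $B_j^F$. The integrand is non-negative by Lemma~\ref{lm:regular}, so it vanishes almost everywhere.

If $t(\Gamma_{e,N},B_j)>0$, then the frames $F$ for which $t(\gamma_e,B_j^F)>0$ and all $T_i$ are non-zero have positive measure. For one of them, $B_j^F$ satisfies the assumptions of Lemma~\ref{lm:sound}, which contradicts $e\in Q$.
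\end{proof}

\begin{proposition}
\label{prop:no}
For every $g\ge K+7$, there are constants $h_g,h'_g>0$ with the following property. If the machine does not halt on $(e,n)$ and $x>0$, then there is a measure $H$ of mass $h_g+x$ that avoids $\delta_{K+1}$, $\delta_K\oplus1$ and all permutations in $\widehat\FF$, and that satisfies
\[t(\tau,H)=1\ \mbox{ for $\tau\in\GG_g$}\qquad\mbox{and}\qquad t(\Gamma_{e,N},H)=h'_g\,t(\gamma_e,\nu_{e,n})\,\frac{x^N}{N!}\ \mbox{ for $N\in\NN$.}\]
\end{proposition}

\begin{proof}
The value $t(\pi,\nu_{e,n})$ is $1/5!$ for $\pi\in G_i$ with $i<q$, and it is $1/(4\cdot6!)$ for $\pi\in G_q$. So we can choose the masses of $T_1,\ldots,T_q$, depending only on $g$, such that $t(\pi,\nu_{e,n})=1$ for all the extended patterns $\pi$ defining $\GG_g$. Let $h'_g$ be the product of these masses, and give $T_0$ mass $x$. To obtain $H$, move the rows and the columns apart and insert $K$ increasing segments of mass one in the positions of the points of a frame, each in a new row and a new column.

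A decreasing sequence in $H$ almost surely uses each segment and each cell at most once. If it uses a cell, then it misses the $n_3+1$ middle segments, and so it has fewer than $K$ points. Hence $H$ avoids $\delta_{K+1}$, and its frames are the tuples with one point in each segment. These have measure one, and each of them cuts out $\nu_{e,n}$. By \eqref{eq:frame}, we have $t(\widehat\pi,H)=t(\pi,\nu_{e,n})$ for every gridded pattern $\pi$. This gives the two formulas and, by Lemma~\ref{lm:model}, the avoidance of $\widehat\FF$. Finally, a point above a whole frame lies in the first segment, and so it is not to the right of the frame. Thus $H$ avoids $\delta_K\oplus1$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

We now combine Sections~\ref{sec:blocks} and~\ref{sec:frame}. Given $e$, set $\Gamma=\Gamma_{e,1}$, $g=|\Gamma|$ and $p=2g+2$. Let $\PP_e$ be the scheme consisting of the pairs
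\[(12,\emptyset),\qquad(12,\beta)\ \mbox{for $\beta\in\widehat\FF$},\qquad(1,\tau)\ \mbox{for $\tau\in\GG_g\cup\{\Gamma\}$},\qquad(\emptyset,\Gamma\oplus1),\qquad(\delta_p,1).\]
Let $k$ exceed the largest value of $|\alpha|+|\tau|$ in the scheme by $K+9$, so that every relevant $\kappa_m$ contains both $132$ and $\delta_{K+1}$. Write $a=|A|$, $b=|B|$, $w_j=w^k_j(u)$ and $E_{\alpha,\tau}=E^k_{\alpha,\tau}(A,u,B)$. Since $\beta$, $\tau$, $\Gamma$ and $\delta_p$ are indecomposable, we have
\begin{align}
E_{12,\emptyset}&=w_0+aw_1+t(12,A)w_2,\label{eq:E1}\\
E_{12,\beta}&=E_{12,\emptyset}+t(\beta,B)\left(w_{|\beta|}+aw_{|\beta|+1}+t(12,A)w_{|\beta|+2}\right),\label{eq:E2}\\
E_{1,\tau}&=w_0+aw_1+t(\tau,B)\left(w_g+aw_{g+1}\right),\label{eq:E3}\\
E_{\emptyset,\Gamma\oplus1}&=w_0+bw_1+t(\Gamma\oplus1,B)w_{g+1},\label{eq:E4}\\
E_{\delta_p,1}&=w_0+bw_1+t(\delta_p,A)\left(w_p+bw_{p+1}\right).\label{eq:E5}
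\end{align}

\begin{lemma}
\label{lm:forcing}
If $e\in Q$, then $S(\PP_e,k)$ is quasirandom-forcing.
\end{lemma}

\begin{proof}
Let $\mu$ be a permuton in which all elements of $S(\PP_e,k)$ have density $1/k!$. By Theorem~\ref{thm:blocks}, each of the expressions \eqref{eq:E1}--\eqref{eq:E5}, evaluated at $(A_U,\mu(U),B_U)$, sums to one over the blocks $U$. All terms are non-negative and all $w_j$ are positive.

Comparing \eqref{eq:E1} with \eqref{eq:E2} shows that every $B_U$ avoids all permutations in $\widehat\FF$. By \eqref{eq:E3}, we can apply Proposition~\ref{prop:yes} with the weights $w_g+aw_{g+1}$. So every $B_U$ avoids $\Gamma$, and hence also $\Gamma\oplus1$. Now comparing \eqref{eq:E1} with \eqref{eq:E3} for $\tau=\Gamma$ shows that every $A_U$ avoids $12$, and comparing \eqref{eq:E4} with \eqref{eq:E5} shows that every $A_U$ avoids $\delta_p$. Only the zero measure avoids both.

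Thus \eqref{eq:E1} gives $\sum_U\mu(U)^k=1$. As $\sum_U\mu(U)\le1$, some block has mass one, which means that $\mu=\lambda$.
\end{proof}

\begin{lemma}
\label{lm:nonforcing}
If $e\notin Q$, then $S(\PP_e,k)$ has witnesses arbitrarily close to $\lambda$.
\end{lemma}

\begin{proof}
The machine does not halt on some $(e,n)$, and necessarily $n\ge e+5$. By Lemma~\ref{lm:gamma}, we can choose $x$ in Proposition~\ref{prop:no} so that $t(\tau,H)=1$ for all $\tau\in\GG_g\cup\{\Gamma\}$. Let $a>0$ be small; the asymptotic notation below refers to $a\to0$. Set
\begin{equation}
\label{eq:A}
A=\inc(a^g)\ominus\dec(a-a^g).
\end{equation}
This measure avoids $132$, and it satisfies $t(12,A)=a^{2g}/2$ and $t(\delta_p,A)=\Theta(a^{2g+2})$. Define positive reals $u$, $\varepsilon$, $b$ and $b'$, one after another, by
\begin{align}
w_0+aw_1+t(12,A)w_2&=1,\label{eq:u}\\
\varepsilon^g\left(w_g+aw_{g+1}\right)&=t(12,A)w_2,\label{eq:eps}\\
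w_0+bw_1+t(\delta_p,A)\left(w_p+bw_{p+1}\right)&=1,\label{eq:b}\\
\varepsilon^gb'w_{g+1}&=t(\delta_p,A)\left(w_p+bw_{p+1}\right).\label{eq:bb}
\end{align}
Since $w_0=u^k$ and $w_1=k^2u^{k-1}$, the Implicit Function Theorem gives a solution $u=1-ka+O(a^2)$ of \eqref{eq:u}. Then \eqref{eq:eps} gives $\varepsilon=\Theta(a^2)$. Equation \eqref{eq:b} is linear in $b$, and a comparison with \eqref{eq:u} gives $b=a+O(a^2)$. Finally, \eqref{eq:bb} gives $b'=\Theta(a^2)$. So, for small $a$, we can define a measure of mass $b$ by
\[B=\inc(b-b'-\varepsilon|H|)\oplus\varepsilon H\oplus\inc(b').\]

By \eqref{eq:sum}, the measure $B$ avoids $\delta_{K+1}$ and all permutations in $\widehat\FF$, and $t(\tau,B)=\varepsilon^g$ for $\tau\in\GG_g\cup\{\Gamma\}$. Since $H$ avoids $\delta_K\oplus1$, we also have $t(\Gamma\oplus1,B)=\varepsilon^gb'$. Hence all the expressions \eqref{eq:E1}--\eqref{eq:E5} are equal to one. Moreover, $1-a-u-b=(k-2)a+O(a^2)>0$, and both $A$ and $B$ avoid all relevant $\kappa_m$. So Proposition~\ref{prop:witness} yields a witness. It tends to $\lambda$ as $a\to0$, because $u\to1$.
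\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be $\Pi_2$-complete. The set $S(\PP_e,k)$ can be computed from $e$, and it consists of at most $M=1200(|\FF|+10q+4)$ permutations of size $k$. By Lemmas~\ref{lm:forcing} and~\ref{lm:nonforcing}, it is quasirandom-forcing if and only if $e\in Q$.

It remains to show that the general problem is $\Pi_2$. Let $S$ be a finite set of permutations of size at most $k$, where $k\ge4$. Averaging a permuton over the squares of the $n\times n$ grid changes the density of each permutation of size at most $k$ by at most $k^2/n$, as this bounds the probability that two of $k$ random points share a row or a column. We claim that $S$ is quasirandom-forcing if and only if for every $j\in\NN$ there is $n\in\NN$ such that no step permuton $\mu$ with $n$ steps satisfies
\[\err_S(\mu)\le k^2/n\qquad\mbox{and}\qquad\err_4(\mu)\ge1/j-k^2/n.\]
Indeed, a witness has $\err_4\ge1/j$ for some $j$ by Theorem~\ref{thm:BD}, and averaging it gives such a step permuton for every $n$. Conversely, if for some $j$ such step permutons exist for all $n$, then any of their limit points is a witness. For given $S$, $j$ and $n$, the condition is a first-order statement about real numbers, and so it is decidable by Tarski's theorem~\cite{Tar51}.
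\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $Q$ be recursively enumerable and undecidable, and choose $\Lambda$ in \eqref{eq:pi2} independent of $n$. Then $e\notin Q$ implies that the machine does not halt on $(e,e+5)$. Let $g=K+7$, and let $\PP$ consist of the pairs
\[(12,\emptyset),\qquad(12,\beta)\ \mbox{for $\beta\in\widehat\FF$},\qquad(1,\tau)\ \mbox{for $\tau\in\GG_g$},\qquad(\emptyset,1).\]
Choose $k$ as before and set $S_0=S(\PP,k)$. The formulas \eqref{eq:E1}--\eqref{eq:E3} remain valid, and $E_{\emptyset,1}=w_0+bw_1$. Define $A$, $u$ and $\varepsilon$ by \eqref{eq:A}--\eqref{eq:eps}, and $b$ by $w_0+bw_1=1$. By the same estimates as in Lemma~\ref{lm:nonforcing}, we can fix $a$ so small that $b>\varepsilon(h_g+1)$ and $a+u+b<1$. None of these objects depends on $e$.

Given $e$, let $\sigma_e=\rho_{k-1}\oplus\Gamma_{e,N}$ and $\ell=|\sigma_e|$, where $N$ is chosen so that
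\begin{equation}
\label{eq:N}
\varepsilon^{|\Gamma_{e,N}|}\cdot\frac{h'_g\,t(\gamma_e,\nu_{e,e+5})}{N!}\cdot\frac{\ell!^2\,u^{k-1}}{(k-1)!^2}\ge1.
\end{equation}
Since $\ell>N$, the left side is at least $\varepsilon^NN!$ times a positive number independent of $N$. So a suitable $N$ can be computed from $e$, using Lemma~\ref{lm:gamma} and fixed positive rational lower bounds on $\varepsilon$, $u$ and $h'_g$. For any triple $(A',u',B')$, we have
\begin{equation}
\label{eq:long}
E^\ell_{\emptyset,\Gamma_{e,N}}(A',u',B')=(u')^\ell+t(\Gamma_{e,N},B')\,\frac{\ell!^2\,(u')^{k-1}}{(k-1)!^2}.
\end{equation}

Suppose that $e\in Q$, and let $\mu$ be a permuton that agrees with $\lambda$ on the densities of all elements of $S_0\cup\{\sigma_e\}$. As in Lemma~\ref{lm:forcing}, the formulas \eqref{eq:E1}--\eqref{eq:E3} and Proposition~\ref{prop:yes} show that every $B_U$ avoids $\Gamma_{e,N}$. Apply Theorem~\ref{thm:blocks} to $\sigma_e$ with $(\alpha_0,\tau_0)=(\emptyset,1)$. By \eqref{eq:long}, we get $\sum_U\mu(U)^\ell=1$, and so $\mu=\lambda$.

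Suppose that $e\notin Q$. Take $H$ from Proposition~\ref{prop:no} with $n=e+5$ and $x\in(0,1]$, and let $B=\varepsilon H\oplus\inc(b-\varepsilon|H|)$. Then $E_{\alpha,\tau}=1$ for all $(\alpha,\tau)\in\PP$. At $(A,u,B)$, the second term of \eqref{eq:long} is $x^N$ times the left side of \eqref{eq:N}, so we can choose $x$ to make it equal to $1-u^\ell$. Proposition~\ref{prop:witness} now yields a witness for $S_0\cup\{\sigma_e\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The sets that a given proof system proves to be quasirandom-forcing can be enumerated by an algorithm. By Tarski's theorem, so can the sets that have a step permuton as a witness. Theorem~\ref{thm:main} implies that neither the quasirandom-forcing sets nor the remaining finite sets can be enumerated, which gives (a) and (b).

Suppose that (c) fails for $f$. Then every finite quasirandom-forcing set $S$ has the following property: there is $j_0$ such that, for all $j\ge j_0$ and all $n$, no step permuton $\mu$ with $n$ steps satisfies $\err_S(\mu)<1/f(j)$ and $\err_4(\mu)>1/j$. No other finite set has this property, since a witness can be approximated by step permutons. The property is $\Sigma_2$, which contradicts Theorem~\ref{thm:main}.
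\end{proof}

\section{Concluding remarks}
\label{sec:concl}

For each of the quasirandom-forcing sets in~\cite{BerD14,ChaKNPSV20,CruDN24}, a single linear combination of the densities already forces quasirandomness. The sets in Lemma~\ref{lm:forcing} show that this is not true in general. Indeed, fix a linear combination of the deviations $d(\sigma,\mu)-1/k!$, $\sigma\in S(\PP_e,k)$, and apply Proposition~\ref{prop:witness} with $u=1-2a$ and $A=B=\inc(xa)$, where $x\in[0,1/2]$. For $x=0$, all the deviations equal $(u^k-1)/k!<0$. For $x=1/2$, they all equal $(k^2/2-2k)a/k!+O(a^2)$. If the coefficients sum to zero, then the combination vanishes at $x=0$. Otherwise, for small $a$, it changes sign between $x=0$ and $x=1/2$. In both cases, it vanishes at a non-uniform permuton.

The constant $M$ given by our proof is very large, and our results say nothing about the small sets that appear in the conjectures of Kr\'al', Lee and Noel~\cite{KraLN24}. For sets with at most three elements, the decision problem is trivial by~\cite{Kur22}.

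\begin{problem}
What is the smallest $M$ for which it is undecidable whether a set of at most $M$ permutations is quasirandom-forcing?
\end{problem}

The proof of Theorem~\ref{thm:single} uses witnesses at a fixed distance from $\lambda$, and it gives only a reduction from the Halting Problem.

\begin{problem}
Is there a finite set $S_0$ such that deciding whether $S_0\cup\{\sigma\}$ is quasirandom-forcing is $\Pi_2$-complete?
\end{problem}

\end{document}
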